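\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage[all]{xy}

\newcommand\w{\omega}
\newcommand\BC{\mathbb{C}}
\newcommand\BZ{\mathbb{Z}}
\newcommand\BF{\mathbb{F}}
\newcommand\ot{\otimes}
\newcommand\ul[1]{\underline{#1}}
\DeclareMathOperator\Rep{Rep}
\DeclareMathOperator\res{res}
\DeclareMathOperator\cores{cor}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\id{id}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Modularity for groups with one involution]{A short proof of the
Mason--Ng theorem on groups with one involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mason and Ng proved that if a finite group $G$ has a unique subgroup $A$ of
order $2$, then the quasi-Hopf algebra $D^\w(G,A)$ exists for every
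$3$-cocycle $\w$, and is modular precisely when $[\w]$ contains a
$2$-generator. We give a short proof. The obstruction to existence is a single
class in $H^2(G,\{\pm1\})$. It vanishes because a Sylow $2$-subgroup of $G$
embeds in some $SL_2(q)$, where this cohomology group is trivial. Modularity
is then read off from the $R$-matrix.
\end{abstract}

\maketitle

\noindent Table of Contents\\
1.\ Introduction and statement of results.\\
2.\ Background and preliminary results.\\
3.\ $\w$-admissibility.\\
3.1\ Admissible cochains.\\
3.2\ The obstruction class.\\
3.3\ Groups with one involution.\\
4.\ Modularity.\\
4.1\ Transparent modules.\\
4.2\ Proof of the Main Theorem.

\section{Introduction and statement of results}

Let $G$ be a finite group and $\w\in Z^3(G,\BC^\times)$ a normalized
$3$-cocycle. Dijkgraaf, Pasquier and Roche \cite{DPR} built from this pair a
quasitriangular quasi-Hopf algebra $D^\w(G)$, the \emph{twisted quantum
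double}. For a central subgroup $A\subseteq G$, Mason and Ng \cite{MN2} defined
a quotient $D^\w(G,A)$ of $D^\w(G)$ with underlying space
$\BC^G\ot\BC(G/A)$. The quotient exists only under a cohomological condition,
called \emph{$\w$-admissibility} of $A$. It is \emph{modular} if its modules
form a modular tensor category.

\medskip
In \cite{MN3} they settled both existence and modularity when $A$ is the
\emph{only} subgroup of $G$ of order $2$. For such a group the $2$-primary part
of $H^3(G,\BC^\times)\cong H^4(G,\BZ)$ is cyclic, by periodicity. Its
generators are called \emph{$2$-generators}, and a class \emph{contains a
$2$-generator} if one of its powers is a $2$-generator. We reprove their
theorem in its full form \cite[Main Theorem and Theorem 4.7]{MN3}.

\begin{mainthm}[Mason--Ng]
Let $G$ be a finite group with exactly one subgroup $A$ of order $2$, and let
$\w$ be any normalized $3$-cocycle on $G$. Then $A$ is $\w$-admissible, so that
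the quasi-Hopf algebra $D^\w(G,A)$ exists. For every choice made in its
construction, the following conditions are equivalent:
\begin{enumerate}
\item[\rm(a)] $D^\w(G,A)$ is modular;
\item[\rm(b)] $[\w]$ contains a $2$-generator.
\end{enumerate}
The classes satisfying {\rm(b)} make up exactly half of $H^3(G,\BC^\times)$.
\end{mainthm}

The only earlier proof we know is that of \cite{MN3}, and most of its work goes
into admissibility. There one shows first that a certain $2$-cocycle on $G$ is
a coboundary, and then that an extension of $A$ by the character group
$\widehat G$ splits. Since $\widehat G$ varies with $G$, the reduction of the
second step to a Sylow $2$-subgroup needs its own argument, which uses
Burnside's normal complement theorem. Cyclic $2$-groups are then handled by the
structure theory of \cite{MN1}, and quaternion groups by a calculation on each
generator. Modularity is deduced from \cite[Theorem 5.5]{MN2}, which rests on
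M\"uger's work on modular categories.

\medskip
We replace the two admissibility conditions by the vanishing of \emph{one}
class $o(\w)\in H^2(G,\{\pm1\})$. Its coefficients do not depend on $G$, so it
can be compared along the inclusions
\[
G\ \supseteq\ P\ \subseteq\ SL_2(q),
\]
where $P$ is a Sylow $2$-subgroup of $G$ and $q$ is a suitable power of $3$.
The cocycle extends from $P$ to $SL_2(q)$, and $H^2(SL_2(q),\{\pm1\})=1$. Hence
$o(\w)$ is trivial on $P$, and therefore on $G$. For modularity we apply the
$R$-matrix to the regular module. Burnside's normal complement theorem, the
structure theory of \cite{MN1} and M\"uger's results are not used, and neither
is the modularity of $D^\w(G)$. Beyond the definitions we quote three classical
facts about finite groups, all of which are also used in \cite{MN3}.

\medskip
Several ingredients have precedents. Mason and Ng extend a cocycle from a
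quaternion group to one of twice the order in the proof of
\cite[Theorem 3.5]{MN3}. They also observe that admissibility is automatic for
perfect representation groups, which include most of the groups $SL_2(q)$
\cite[Theorem 3.8]{MN3}; Weis \cite{W} has a similar lifting result for simply
connected compact Lie groups. Our point is that the class $o(\w)$ reduces the
general case to this automatic one. Proposition \ref{p:modular} below is the
criterion of \cite[Proposition 4.3]{MN3}, with a direct proof. For arbitrary
fusion subcategories of $\Rep(D^\w(G))$, Naidu, Nikshych and Witherspoon
\cite{NNW} give a classification by twisted bicharacters and a modularity
criterion. Galindo and Jones \cite[\S5.2]{GJ} study obstructions to the
existence of such bicharacters.

\medskip
Section 2 collects the quoted facts. Section 3 proves admissibility, and
Section 4 completes the proof of the Main Theorem.

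\section{Background and preliminary results}

Groups are finite, apart from coefficient groups. We write $g^x=x^{-1}gx$ and
$\mu_2=\{\pm1\}$. A subscript $2$ on an abelian group or an integer denotes its
$2$-part, and $\w_H$ is the restriction of $\w$ to a subgroup $H$. The
coboundary of a function $t:G\to\BC^\times$ is
$\delta t(x,y)=t(x)t(y)/t(xy)$.

\medskip
We recall the twisted quantum double \cite{DPR}, in the conventions of
\cite{MN2}. Put
\begin{equation}\label{eq:def}
\theta_g(x,y)=\frac{\w(g,x,y)\,\w(x,y,g^{xy})}{\w(x,g^x,y)},\qquad
\gamma_g(x,y)=\frac{\w(x,y,g)\,\w(g,x^g,y^g)}{\w(x,g,y^g)}.
\end{equation}
Then $D^\w(G)$ is a semisimple quasitriangular quasi-Hopf algebra with basis
$e_gx$ $(g,x\in G)$. Writing $e_g=e_g1$ and $\ul x=\sum_g e_gx$, its product,
coproduct, counit and $R$-matrix are
\begin{gather*}
e_gx\cdot e_hy=\delta_{g^x,h}\,\theta_g(x,y)\,e_gxy,\qquad
\Delta(e_gx)=\sum_{ab=g}\gamma_x(a,b)\,e_ax\ot e_bx,\\
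\epsilon(e_gx)=\delta_{g,1},\qquad R=\sum_g e_g\ot\ul g.
\end{gather*}
The $e_g$ are orthogonal idempotents with sum $1$, and span a quasi-Hopf
subalgebra $\BC^G_\w$. Associativity of the product and multiplicativity of
$\Delta$ are the identities
\begin{align}
\theta_g(x,y)\,\theta_g(xy,w)&=\theta_{g^x}(y,w)\,\theta_g(x,yw),
\label{eq:assoc}\\
\theta_g(x,y)\,\theta_h(x,y)\,\gamma_x(g,h)\,\gamma_y(g^x,h^x)
&=\theta_{gh}(x,y)\,\gamma_{xy}(g,h).\label{eq:mult}
\end{align}

\medskip
The three classical facts are as follows.
\begin{enumerate}
\item[(F1)] A $2$-group with a unique involution is cyclic or generalized
quaternion \cite[Chapter 5, Theorem 4.10(ii)]{G}.
\item[(F2)] For $H\subseteq K$, the composite $\cores^K_H\circ\res^K_H$ raises
each cohomology class of $K$ to the power $[K:H]$ \cite[XII.8]{CE}.
\item[(F3)] If the Sylow $2$-subgroups of $K$ are cyclic or generalized
quaternion, then $4$ is a $2$-period for $K$. That is, Tate cohomology
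satisfies $\widehat H^{n+4}(K,M)_2\cong\widehat H^{n}(K,M)_2$ for all
$n\in\BZ$ and all $K$-modules $M$ \cite[Theorem 1]{Sw}.
\end{enumerate}
Fact (F3) is the periodicity that is already needed to define $2$-generators.

\begin{lem}\label{l:period}
Let $K$ be a group with a unique involution.
\begin{enumerate}
\item[\rm(i)] $H^3(K,\BC^\times)_2$ is cyclic of order $|K|_2$.
\item[\rm(ii)] If $K$ is generated by elements of odd order, then
$H^2(K,\mu_2)=1$.
\item[\rm(iii)] Every normalized $3$-cocycle $\w$ on a $2$-subgroup $P\ne1$ of
$K$ extends to a normalized $3$-cocycle on $K$.
\end{enumerate}
\end{lem}

\begin{proof}
By (F1) and (F3),
\begin{gather*}
H^3(K,\BC^\times)_2\cong H^4(K,\BZ)_2\cong\widehat H^0(K,\BZ)_2
=(\BZ/|K|\BZ)_2,\\
H^2(K,\mu_2)\cong\widehat H^{-2}(K,\mu_2)=H_1(K,\mu_2)
=K^{\mathrm{ab}}\ot\mu_2 .
\end{gather*}
This gives (i) and (ii).

For (iii), let $\alpha$ be a $2$-generator for $K$. By (F2),
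$\cores^K_P\res^K_P\alpha=\alpha^{[K:P]}$, which has order $|P|$. So
$\res^K_P\alpha$ has order at least $|P|$, and it generates
$H^3(P,\BC^\times)$ by (i) applied to $P$. Thus $\w=\eta_P\,\delta F$ for a
normalized $3$-cocycle $\eta$ on $K$ and a normalized $2$-cochain $F$ on $P$.
Extend $F$ to $K\times K$ by the value $1$. Then $\eta\,\delta F$ extends $\w$.
\end{proof}

\section{$\w$-admissibility}

From now on $A=\langle z\rangle$ is a central subgroup of $G$ of order $2$, and
$\w$ is a normalized $3$-cocycle on $G$. We assume that $z$ is the only
involution of $G$ just in Subsections \ref{ss:one} and \ref{ss:main}. A unique
involution is of course central.

\subsection{Admissible cochains}
This Subsection spells out the construction of \cite[\S\S3--4]{MN2} for
$|A|=2$. Since $z$ is central, \eqref{eq:def} gives $\theta_z=\gamma_z$, and
this is a $2$-cocycle on $G$ by \eqref{eq:assoc}. Also by \eqref{eq:def}, we
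may put
\[
f(x):=\theta_x(z,z)=\gamma_x(z,z)\qquad(x\in G).
\]

By definition, $A$ is \emph{$\w$-admissible} if $z$ lifts to a central
group-like element of $D^\w(G)$ of order $2$. A lift here means an element
$u=\sum_g t(g)\,e_gz$ with $t:G\to\BC^\times$. We have
\[
\Delta(u)=\sum_{a,b}t(ab)\,\theta_z(a,b)\,e_az\ot e_bz,\qquad
u^2=\sum_g t(g)^2f(g)\,e_g .
\]
So $u$ is group-like of order $2$ if and only if
\begin{equation}\label{eq:adm}
\delta t=\theta_z\qquad\text{and}\qquad t^2f=1 .
\end{equation}
We call such a $t$ an \emph{admissible cochain}; note that $t(1)=1$. Centrality
of $u$ is then automatic. Indeed, $gx=xg^x$ gives
\[
\frac{t(g^x)}{t(g)}=\frac{\theta_z(x,g^x)}{\theta_z(g,x)}
=\frac{\theta_g(z,x)}{\theta_g(x,z)},
\]
where the last two fractions expand by \eqref{eq:def} into the same six values
of $\w$. This says that $e_gx\cdot u=u\cdot e_gx$. Thus \emph{$A$ is
$\w$-admissible if and only if an admissible cochain exists}. (An admissible
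pair $(\tau,\nu)$ of \cite{MN3} corresponds to $t=\tau_z/\nu(z)$.)

\medskip
Fix an admissible cochain $t$. The central element $u-1$ generates a quasi-Hopf
ideal, because $\Delta(u-1)=(u-1)\ot u+1\ot(u-1)$, $\epsilon(u)=1$, and the
antipode sends $u$ to $u^{-1}=u$. Hence
\[
D^\w(G,A):=D^\w(G)/(u-1)
\]
is a semisimple quasitriangular quasi-Hopf algebra. Multiplication by $u$ is an
involution of $D^\w(G)$ which interchanges the lines spanned by $e_gx$ and
$e_gzx$. So $D^\w(G,A)$ is a direct sum of lines indexed by $G\times G/A$, the
line indexed by $(g,xA)$ being spanned by the image of $e_gx$. In the quotient,
\begin{equation}\label{eq:rel}
t(g)\,e_gz=e_g\qquad(g\in G).
\end{equation}
The map $p(e_gx)=\delta_{g,1}x$ sends $u$ to $z$, so we get a commutative
diagram of quasi-Hopf algebras
\[
\xymatrix{
\BC^G_\w\ar[r]\ar[d]^{\id}&D^\w(G)\ar[r]^-{p}\ar[d]&\BC G\ar[d]\\
\BC^G_\w\ar[r]&D^\w(G,A)\ar[r]&\BC(G/A).}
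\]
This is the cleft extension attached to $u$ in \cite[Theorem 3.6]{MN2}: the
surjection defined there sends $u$ to $1$, and its image also has dimension
$|G|^2/2$.

\subsection{The obstruction class}
The idea is to solve the \emph{second} equation of \eqref{eq:adm} first. Choose
any function $s:G\to\BC^\times$ with $s^2f=1$, and consider the $2$-cocycle
$c_s:=\theta_z/\delta s$.

\begin{lem}\label{l:obstruction}
The cocycle $c_s$ takes values in $\mu_2$, and its class
$o(\w)\in H^2(G,\mu_2)$ does not depend on $s$. Moreover:
\begin{enumerate}
\item[\rm(i)] $A$ is $\w$-admissible if and only if $o(\w)=1$;
\item[\rm(ii)] $\res^G_H o(\w)=o(\w_H)$ whenever $A\subseteq H\subseteq G$.
\end{enumerate}
\end{lem}

\begin{proof}
Taking $g=h=z$ in \eqref{eq:mult} and using $\theta_1=1$ gives
$\theta_z^2\,\delta f=1$, that is, $c_s^2=1$. The possible choices of $s$ are
the products $s\sigma$ with $\sigma:G\to\mu_2$, and
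$c_{s\sigma}=c_s/\delta\sigma$. So as $s$ varies, $c_s$ runs through exactly
one class in $H^2(G,\mu_2)$. This class is trivial if and only if $c_s=1$ for
some $s$, and $c_s=1$ means that $s$ satisfies \eqref{eq:adm}. This proves (i).
For (ii), use $s|_H$ to compute $o(\w_H)$.
\end{proof}

\subsection{Groups with one involution}\label{ss:one}
We now prove the existence part of the Main Theorem.

\begin{thm}\label{t:adm}
If $z$ is the only involution of $G$, then $A$ is $\w$-admissible.
\end{thm}

The proof uses a classical embedding.

\begin{lem}\label{l:embed}
A $2$-group $P$ with a unique involution embeds in a group $L$ which has a
unique involution and is generated by elements of odd order.
\end{lem}

\begin{proof}
Take $L=SL_2(q)$, where $q>1$ is a power of $3$ with $q\equiv1\pmod{|P|}$. It
is generated by the elementary matrices, which have order $3$. An involution of
$L$ is diagonalizable with eigenvalues $\pm1$ and determinant $1$, so it equals
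$-I$. For each divisor $m$ of $|P|$ there is $\xi\in\BF_q^\times$ of order $m$.
The matrix $\diag(\xi,\xi^{-1})$ generates a cyclic group of order $m$. For
$m\ge4$, this matrix and
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ generate a
generalized quaternion group of order $2m$. By (F1), $P$ is isomorphic to one
of these groups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:adm}]
Let $P$ be a Sylow $2$-subgroup of $G$, and embed it in $L$ as in Lemma
\ref{l:embed}. Then $z\in P$ is also the unique involution of $L$. By Lemma
\ref{l:period}(iii), $\w_P=\eta_P$ for a normalized $3$-cocycle $\eta$ on $L$.
By Lemma \ref{l:period}(ii), $o(\eta)=1$. Lemma \ref{l:obstruction}(ii) now
gives
\[
\res^G_P o(\w)=o(\w_P)=\res^L_P o(\eta)=1 .
\]
Hence $o(\w)^{[G:P]}=1$ by (F2). Since $[G:P]$ is odd and $o(\w)^2=1$, we get
$o(\w)=1$, and Lemma \ref{l:obstruction}(i) applies.
\end{proof}

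\begin{remark}
For other groups $o(\w)$ can be nontrivial, even when its image $[\theta_z]$ in
$H^2(G,\BC^\times)$ is trivial. Take $G=(\BZ/2\BZ)^2$, $z=(1,0)$ and
$\w(x,y,w)=(-1)^{x_1y_2w_2}$, with coordinates in $\{0,1\}$. Then
$\theta_z(x,y)=(-1)^{x_2y_2}$ is the coboundary of $x\mapsto i^{x_2}$. But
$f=1$, while $\delta t=\theta_z$ forces $t(0,1)^2=-1$. So \eqref{eq:adm} has no
solution.
\end{remark}

\section{Modularity}

\subsection{Transparent modules}
Let $t$ be any admissible cochain, and let $u$ and $D^\w(G,A)$ be as above. In
the braided fusion category $\Rep(D^\w(G,A))$, the double braiding on $X\ot Y$
is the action of $R_{21}R$. A module $X$ is \emph{transparent} if this is the
identity for every $Y$. As in \cite[\S4.1]{MN3}, \emph{modular} means that the
trivial module $\mathbf 1$ is the only transparent simple module.

\begin{prop}\label{p:modular}
$D^\w(G,A)$ is modular if and only if $\w(z,z,z)\ne1$.
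\end{prop}

\begin{proof}
Since $\delta t=\theta_z$, the formula $e_gx\mapsto\delta_{g,z}\,t(x)$ defines
a one-dimensional $D^\w(G)$-module $J\not\cong\mathbf 1$. The element $u$ acts
on $J$ by
\[
t(z)^2=\theta_z(z,z)=\w(z,z,z).
\]
So $J$ is a $D^\w(G,A)$-module precisely when $\w(z,z,z)=1$. It therefore
suffices to show that a simple $D^\w(G,A)$-module $X$ is transparent if and
only if it is isomorphic to $\mathbf 1$ or $J$ as a $D^\w(G)$-module.

Choose $g\in G$ and $0\ne v\in e_gX$. For a vector $y$ in any
$D^\w(G,A)$-module $Y$,
\begin{equation}\label{eq:double}
R_{21}R\,(v\ot y)=R_{21}(v\ot\ul g\,y)=\sum_{h\in G}\ul h\,v\ot(e_hg)\,y .
\end{equation}
For $X=\mathbf 1$ this is $v\ot y$, and for $X=J$ it is $v\ot uy=v\ot y$. In
both cases $X$ is transparent.

Conversely, let $X$ be transparent. Take $Y=D^\w(G,A)$ and $y=1$ in
\eqref{eq:double}, and apply $1\ot e_h$. We obtain
\[
\ul h\,v\ot e_hg=v\ot e_h\qquad(h\in G).
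\]
Thus $e_hg$ and $e_h$ span the same line in $D^\w(G,A)$, so $g\in A$. If $g=1$,
then $\ul h\,v=v$ for all $h$, and $v$ spans a copy of $\mathbf 1$. If $g=z$,
then $\ul h\,v=t(h)v$ for all $h$ by \eqref{eq:rel}, and $v$ spans a copy of
$J$. Since $X$ is simple, $X=\BC v$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{ss:main}
By Theorem \ref{t:adm}, $A$ is $\w$-admissible. A normalized $3$-cocycle on $A$
is determined by its value at $(z,z,z)$, and the coboundary of a normalized
$2$-cochain takes the value $1$ there. So Proposition \ref{p:modular} says
that, for every choice of $t$, the algebra $D^\w(G,A)$ is modular if and only
if $[\w]$ lies outside the kernel of
\[
\res^G_A:H^3(G,\BC^\times)\longrightarrow H^3(A,\BC^\times)\cong\BZ/2\BZ .
\]
This map is onto by Lemma \ref{l:period}(iii), so exactly half of the classes
lie outside its kernel. It kills the classes of odd order. On the cyclic group
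$H^3(G,\BC^\times)_2$ its kernel is therefore the subgroup of index $2$, which
consists of the non-generators. Hence $[\w]$ lies outside the kernel if and
only if its $2$-primary component is a $2$-generator, and this is
condition (b). \qed

\begin{thebibliography}{NNW}

\bibitem[CE]{CE} H. Cartan and S. Eilenberg, \emph{Homological Algebra},
Princeton University Press, 1956.

\bibitem[DPR]{DPR} R. Dijkgraaf, V. Pasquier and P. Roche, \emph{Quasi Hopf
algebras, group cohomology and orbifold models}, Nuclear Phys. B Proc. Suppl.
\textbf{18B} (1990), 60--72.

\bibitem[GJ]{GJ} C. Galindo and C. Jones, \emph{Equivariant fusion
subcategories}, arXiv:2111.09116.

\bibitem[G]{G} D. Gorenstein, \emph{Finite Groups}, 2nd ed., Chelsea, New York,
1980.

\bibitem[MN1]{MN1} G. Mason and S.-H. Ng, \emph{Group cohomology and gauge
equivalence of some twisted quantum doubles}, Trans. Amer. Math. Soc.
\textbf{353} (2001), 3465--3509.

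\bibitem[MN2]{MN2} G. Mason and S.-H. Ng, \emph{Cleft extensions and quotients
of twisted quantum doubles}, arXiv:1404.2016.

\bibitem[MN3]{MN3} G. Mason and S.-H. Ng, \emph{Modular quasi-Hopf algebras and
groups with one involution}, J. Pure Appl. Algebra \textbf{227} (2023), no.~5;
arXiv:2203.05500. (Our numbering follows the arXiv version.)

\bibitem[NNW]{NNW} D. Naidu, D. Nikshych and S. Witherspoon, \emph{Fusion
subcategories of representation categories of twisted quantum doubles of finite
groups}, arXiv:0810.0032.

\bibitem[Sw]{Sw} R. G. Swan, \emph{The $p$-period of a finite group}, Illinois
J. Math. \textbf{4} (1960), 341--346.

\bibitem[W]{W} C. Weis, \emph{The Drinfel'd centres of String $2$-groups},
arXiv:2202.01271.

\end{thebibliography}
\end{document}
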